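\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cX}{\mathcal X}
\newcommand{\fG}{\mathfrak G}
\newcommand{\ba}{\bar\alpha}

\begin{document}

\title[Automorphism groups of pseudocyclic schemes]{Automorphism groups of pseudocyclic association schemes below the cubic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudocyclic association scheme of valency $k>1$ is known to come from a Frobenius group once its degree $n$ exceeds a constant multiple of~$k^3$. When $n$ is about $k^2$, the automorphism group can be simple or intransitive. We prove that for $n\ge 10^4k^{5/2}$ the automorphism group is always a Frobenius group. Hence the scheme is a Cayley scheme over a nilpotent group, and it is a Frobenius scheme if $k$ is prime. In the same range, only $O(1+k^6/n^2)$ schemes can have the same intersection numbers. The exponent $5/2$ is smaller than $8/3$, which is a barrier for arguments based on Bruck-type theorems for strongly regular graphs.
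\end{abstract}

\maketitle

\section{Introduction}

The orbits of a transitive permutation group on ordered pairs form an association scheme, and many properties of the group can be read from the intersection numbers of this scheme (the definitions are recalled in Section~\ref{s:pre}). An arbitrary scheme, however, may have no symmetry at all. A basic problem of the theory is to find conditions on the intersection numbers that force a large automorphism group, and to decide how far these numbers determine the scheme.

\medskip
For Frobenius groups, the natural condition is that the scheme be \emph{pseudocyclic} of valency~$k$. This means that all irreflexive basis relations have valency $k$, and that for any two distinct points there are exactly $k-1$ points related in the same way to both. The scheme of a Frobenius group, called a \emph{Frobenius scheme}, is pseudocyclic~\cite{MP}, and so is every scheme of prime degree~\cite{HU}. Muzychuk and Ponomarenko~\cite{MP} proved that, conversely, a pseudocyclic scheme of sufficiently large degree is Frobenius and is determined by its intersection numbers. Their bound on the degree has order $k^5$. Chen and Ponomarenko reduced it to a cubic one, see \cite[Corollary~1.4]{CP} and also \cite[Theorem~5.1]{P}.

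\begin{theorem}[Chen and Ponomarenko]\label{t:cubic}
A pseudocyclic scheme of valency $k>1$ and degree $n>1+6k(k-1)^2$ is a Frobenius scheme.
\end{theorem}

At the other end are the exceptional schemes arising from the classification of $\frac32$-transitive groups. They were characterized, apart from three cases, by Chen, He, Ponomarenko, and Vasil'ev~\cite{CHPV} in terms of multidimensional intersection numbers. The Passman schemes have $n\sim k^2/4$. The large Hollmann schemes have $n\sim k^2/2$ and automorphism group $\PSL(2,q)$. Moreover, an affine plane gives a pseudocyclic scheme with $n=(k+1)^2$, whose automorphism group is intransitive unless the plane is a translation plane.

\medskip
We study the range between $k^2$ and $k^3$. Our main result shows that in the upper half of this range, measured by the exponent, the intersection numbers alone force the existence of a Frobenius kernel. The scheme is not assumed to be commutative or to have any automorphisms.

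\begin{theorem}\label{t:main}
Let $\cX$ be a pseudocyclic scheme of valency $k>1$ and degree $n\ge 10^4k^{5/2}$. Then $\aut(\cX)$ is a Frobenius group. In particular, $\cX$ is a Cayley scheme over a nilpotent group.
\end{theorem}

The second result bounds both the distance of $\cX$ from a Frobenius scheme and the number of schemes with the same intersection numbers.

\begin{theorem}\label{t:mass}
Let $\cX$ be as in Theorem~\ref{t:main}, and let $\cX_1,\ldots,\cX_m$ be pairwise nonisomorphic schemes algebraically isomorphic to $\cX$. Then the numbers $nk/|\aut(\cX_i)|$ are integers, and
$$
m\le\sum_{i=1}^m\frac{nk}{|\aut(\cX_i)|}\le 6400\Bigl(1+\frac{k^3}{n}\Bigr)^2 .
$$
\end{theorem}

For prime valency we obtain the full conclusion of Theorem~\ref{t:cubic}.

\begin{corollary}\label{c:prime}
Let $\cX$ be as in Theorem~\ref{t:main}. Assume that $k$ is prime, or that every prime divisor of $k$ exceeds $6400(1+k^3/n)^2$. Then $\cX$ is a Frobenius scheme.
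\end{corollary}

For arbitrary valency we obtain restrictions on the degree.

\begin{corollary}\label{c:degree}
Let $\cX$ be as in Theorem~\ref{t:main}, let $V$ be the Frobenius kernel of $\aut(\cX)$, and let $h$ be the order of a complement.
\begin{enumerate}
\item[(1)] The number $h>1$ divides $k$, and it divides $p^a-1$ for every maximal prime power divisor $p^a$ of $n$. In particular, $n\not\equiv2\pmod 4$.
\item[(2)] If $\cX$ is primitive and $V$ is abelian, then $V$ is elementary abelian, and so $n$ is a prime power. The group $V$ is abelian whenever $n$ is cube-free or $k$ is a power of $2$.
\end{enumerate}
\end{corollary}

These results do not close the gap. We do not prove that every scheme in Theorem~\ref{t:main} is a Frobenius scheme, and we do not reach the exponent~$2$; see Section~\ref{s:final}.

\medskip
The proofs use a strongly regular graph on the product of the point sets of two algebraically isomorphic schemes. For a single symmetric scheme the construction goes back to Brouwer and Mathon, see~\cite{HX}. This graph has the parameters of a net of order $n$ and degree $k$, and its cliques of size $n$ are isomorphisms of the schemes. The theorems of Bruck~\cite{B} and Metsch~\cite{M} produce such cliques from the parameters of the graph when $n$ is large; see~\cite{Rec} for recent work in this direction. No theorem of this kind can cover our range. Indeed, the affine half-spin graph $VD_{5,5}(q)$ has these parameters with $n=q^8$ and $k=q^3+1$, so that $n\sim k^{8/3}$, but its largest cliques have size $q^5$, see~\cite[Chapter~3]{BVM}.

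\medskip
Our argument has two steps. In Section~\ref{s:ext} we show that a partial isomorphism defined on $50k^2$ points extends to an isomorphism. The key estimate uses the entrywise square of a Gram matrix, a device familiar from the Krein conditions~\cite{CGS}. In Section~\ref{s:count} we produce such partial isomorphisms by counting: there are so few ways in which a point can be related to a quadruple that, among many quadruples of the same type, two must share a large number of them. As in~\cite{MP,HKP,P}, a relation is recovered from an intersection of complex products. Those papers intersect two products, which leads to a bound that is at least cubic. We intersect three and four, and need them to determine the relation only for most configurations.

\medskip
{\bf Notation.}

For $a\subseteq\Omega\times\Omega$ and $\alpha\in\Omega$, the transposed relation is $a^*$, and $\alpha a$ is the set of all $\beta$ with $(\alpha,\beta)\in a$. The adjacency matrix of $a$ is $A_a$.

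The identity and all-ones matrices are $I$ and $J$, and $\delta_{tt'}$ is the Kronecker symbol.

For a real function $F$ on a finite set, $\|F\|^2=\sum_vF(v)^2$.

\section{Association schemes}\label{s:pre}

\subsection{Basic definitions}
Let $\Omega$ be a finite set and $S$ a partition of $\Omega\times\Omega$ that contains the diagonal, denoted by $1$, and is closed under transposition. The pair $\cX=(\Omega,S)$ is an \emph{association scheme}, or a \emph{scheme}, if for all $a,b,t\in S$ the \emph{intersection number}
$$
c_{ab}^t=|\alpha a\cap\beta b^*|
$$
is the same for all $(\alpha,\beta)\in t$. The number $n=|\Omega|$ is the \emph{degree} of $\cX$, the elements of $S$ are its \emph{basis relations}, and $r(\alpha,\beta)$ is the basis relation containing $(\alpha,\beta)$. The \emph{valency} of $a\in S$ is $n_a=|\alpha a|$. Counting triangles in two ways gives
\begin{equation}\label{e:tri}
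n_tc_{ab}^t=n_bc_{a^*t}^b .
\end{equation}

The \emph{complex product} of $a,b\in S$ is the set $ab=\{t\in S: c_{ab}^t>0\}$. If $(\alpha,\gamma)\in a$, then $ab=\{r(\alpha,\beta):\beta\in\gamma b\}$, and hence $|ab|\le n_b$.

The group $\aut(\cX)$ consists of the permutations of $\Omega$ preserving each basis relation. The scheme is \emph{primitive} if the only equivalence relations on $\Omega$ that are unions of basis relations are $1$ and $\Omega\times\Omega$.

\subsection{Realizations}
An \emph{algebraic isomorphism} from $\cX$ to $\cX'=(\Omega',S')$ is a bijection $S\to S'$ preserving the intersection numbers. It also preserves the diagonal, transposition, valencies, and complex products.

A \emph{realization} of $\cX$ is a scheme $\cX'$ together with an algebraic isomorphism from $\cX$ to $\cX'$. We use this isomorphism to identify $S'$ with $S$. Thus $r(\alpha',\beta')\in S$ for points $\alpha',\beta'$ of any realization. An \emph{isomorphism of realizations} is a bijection of their point sets that preserves the function $r$. The isomorphisms of a realization $\cX'$ to itself form the group $\aut(\cX')$. The scheme $\cX$ is \emph{separable} if all its realizations are isomorphic.

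\subsection{Pseudocyclic schemes}
For $\alpha,\beta\in\Omega$, put
$$
c(\alpha,\beta)=\{\gamma\in\Omega:\ r(\gamma,\alpha)=r(\gamma,\beta)\}.
$$
This set has $\sum_{a\in S}c_{aa^*}^{t}$ elements, where $t=r(\alpha,\beta)$. The scheme is \emph{pseudocyclic of valency} $k$ if $n_a=k$ for all $a\ne1$ and $|c(\alpha,\beta)|=k-1$ for all $\alpha\ne\beta$. By~\cite{MP}, this agrees with the definition in terms of characters. In this case $|S|=1+(n-1)/k$ and
\begin{equation}\label{e:design}
\sum_{a\in S}A_aA_{a^*}=(n-k+1)I+(k-1)J .
\end{equation}
Every realization of a pseudocyclic scheme is pseudocyclic with the same $n$ and $k$.

In Sections~\ref{s:ext}--\ref{s:proofs}, the scheme $\cX$ is pseudocyclic with $k\ge2$ and $n\ge10^4k^{5/2}$, and all realizations are realizations of $\cX$. We put
$$
\mu=k(k-1)\qquad\text{and}\qquad \ell=1+\frac{k^3}{n}.
$$
The assumption on $n$ gives
\begin{equation}\label{e:num}
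\frac{k^5}{n^2}\le10^{-8}\qquad\text{and}\qquad
\frac{k^2}{n}<\frac{k^2\ell}{n}=\frac{k^2}{n}+\frac{k^5}{n^2}<10^{-4}.
\end{equation}

\subsection{Frobenius groups and Cayley schemes}\label{ss:frob}
A \emph{Frobenius group} is a transitive nonregular permutation group in which only the identity fixes two points. By the theorems of Frobenius and Thompson, it has a regular normal nilpotent subgroup, the \emph{kernel}. A point stabilizer, called a \emph{complement}, acts semiregularly on the nonidentity elements of the kernel. If the complement has even order, then the kernel is abelian. These facts can be found in~\cite{Pa}.

A scheme is a \emph{Cayley scheme} over $V$ if $V$ is a regular subgroup of its automorphism group. Let $V$ be abelian, written additively, and identified with $\Omega$. The sets $\{x\in V: r(0,x)=a\}$, $a\in S$, are called \emph{basic sets}. Their sums in the group ring $\mathbb ZV$ form a basis of a subring. In a primitive scheme, every nonzero basic set generates~$V$. Schur's multiplier theorem \cite[Theorem~23.9]{W} states that if $R$ is a basic set and $m$ is coprime to $|V|$, then $\{mx:x\in R\}$ is a basic set.

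\section{Extension of partial isomorphisms}\label{s:ext}

\subsection{The graph of two realizations}
Consider two realizations, possibly equal, on the sets $\Omega$ and $\Omega'$. Let $\fG$ be the graph on $\Omega\times\Omega'$ in which $(\alpha,\alpha')$ and $(\beta,\beta')$ are adjacent if
$$
r(\alpha,\beta)=r(\alpha',\beta')\ne1 .
$$
Adjacent vertices differ in both coordinates. Therefore a clique of $\fG$ is the same thing as a bijection between subsets of $\Omega$ and $\Omega'$ that preserves $r$. In particular, the cliques of size $n$ are the isomorphisms of the two realizations.

Denote by $A$ the adjacency matrix of $\fG$, and put $B=A+kI$.

\begin{lemma}\label{l:srg}
The graph $\fG$ is regular of degree $k(n-1)$. Two distinct vertices have $\mu+n-2k$ common neighbors if they are adjacent, and $\mu$ otherwise. Consequently,
\begin{equation}\label{e:B}
B^2=nB+\mu J .
\end{equation}
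The matrix $B$ has row sums $nk$, and its eigenvalues on the functions with zero sum belong to $\{0,n\}$. In particular, $B$ is positive semidefinite.
\end{lemma}

\begin{proof}
The degree is $(|S|-1)k^2=k(n-1)$. Let $(\alpha,\alpha')\ne(\beta,\beta')$, and put $t=r(\alpha,\beta)$ and $t'=r(\alpha',\beta')$. The number of common neighbors of these vertices is
$$
N=\sum_{a,b\ne1}c_{ab}^tc_{ab}^{t'} .
$$
If $t=1$, then $t'\ne1$ and $N=k\sum_ac_{aa^*}^{t'}=\mu$. The case $t'=1$ is symmetric.

Let $t,t'\ne1$. For $n\times n$ matrices put $\langle M,M'\rangle=\tr(M^{\mathsf T}M')/n$, so that $\langle A_a,A_b\rangle=n_a\delta_{ab}$. By~\eqref{e:design},
$$
\sum_{a,b\in S}n_bc_{a^*t}^bc_{a^*t'}^b=\sum_{a\in S}\langle A_{a^*}A_t,A_{a^*}A_{t'}\rangle=(n-k+1)k\,\delta_{tt'}+(k-1)k^2 .
$$
On the left-hand side, the terms with $b=1$ contribute $k^2\delta_{tt'}$, and those with $a=1\ne b$ contribute $k\delta_{tt'}$. By~\eqref{e:tri}, the remaining terms contribute $kN$. Hence $N=\mu+(n-2k)\delta_{tt'}$.

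It follows that $A^2=k(n-k)I+(n-2k)A+\mu J$, which is~\eqref{e:B}. The other statements are immediate.
\end{proof}

We say that a point $\gamma$ is \emph{determined} by $\alpha$ and $\beta$ if no other point $\gamma'$ satisfies $r(\alpha,\gamma')=r(\alpha,\gamma)$ and $r(\beta,\gamma')=r(\beta,\gamma)$.

\begin{corollary}\label{c:two}
In any realization, two distinct points determine all but at most $(k-1)(k-2)$ points. A nonidentity automorphism fixes at most one point.
\end{corollary}

\begin{proof}
Take both realizations in the definition of $\fG$ to be the given one, and let $\alpha\ne\beta$. The adjacent vertices $(\alpha,\alpha)$ and $(\beta,\beta)$ have $n-2$ common neighbors of the form $(\gamma,\gamma)$. By Lemma~\ref{l:srg}, they have $\mu-2k+2=(k-1)(k-2)$ others. Each undetermined point is the first coordinate of one of the latter. This proves the first statement.

An automorphism $g$ fixing $\alpha$ and $\beta$ fixes every point determined by them, and so has more than $n-k^2>k$ fixed points. If $g$ moves a point $\gamma$, then all its fixed points lie in the set $c(\gamma,\gamma^g)$ of size $k-1$. Hence $g$ is the identity.
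\end{proof}

\subsection{Large cliques}

\begin{theorem}\label{t:ext}
Every clique of $\fG$ with at least $50k^2$ vertices is contained in a clique with $n$ vertices.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a maximal clique of size $s\ge50k^2$, and put $d=n-s$. We have to show that $d=0$.

Denote by $\nu(v)$ the number of neighbors of a vertex $v$ in $\Gamma$. By maximality, a vertex outside $\Gamma$ is nonadjacent to some vertex of $\Gamma$. Hence Lemma~\ref{l:srg} gives
\begin{equation}\label{e:nu}
\nu(v)\le\mu,\qquad v\notin\Gamma .
\end{equation}
Put $\theta=1+(k-1)/s$, and define two functions on the $n^2$ vertices of $\fG$ by
$$
F(v)=\frac1s\sum_{u\in\Gamma}B_{vu}\qquad\text{and}\qquad
R(v)=\frac1s\sum_{u\in\Gamma}(B_{vu})^2-F(v)^2 .
$$
Then $F=\theta$ on $\Gamma$. Outside $\Gamma$ we have $F=\nu/s$, and so
\begin{equation}\label{e:out}
0\le F(v)\le\frac1{50}\quad\text{and}\quad R(v)=F(v)-F(v)^2,\qquad v\notin\Gamma .
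\end{equation}
By Lemma~\ref{l:srg}, the sum of the squares of the entries in a column of $B$ is $nk+\mu$, and
\begin{equation}\label{e:sums}
\sum_vF(v)=nk,\qquad \sum_vF(v)^2=n\theta+\mu,\qquad \sum_vR(v)=n(k-\theta).
\end{equation}
Thus $F$ has mean value $k/n$, and $R$ has mean value $\rho=(k-\theta)/n$. The next lemma shows that $R$ is close to its mean.

\begin{lemma}\label{l:var}
$\|R-\rho\|^2\le(n+\mu)k^2/s$.
\end{lemma}

\begin{proof}
Since $B$ is positive semidefinite, there are vectors $e_v$ in a Euclidean space with $\langle e_u,e_v\rangle=B_{uv}$. Put
$$
e=\frac1s\sum_{u\in\Gamma}e_u\qquad\text{and}\qquad
T=\frac1s\sum_{u\in\Gamma}e_u\otimes e_u-e\otimes e .
$$
Then $F(v)=\langle e_v,e\rangle$ and $R(v)=\langle e_v\otimes e_v,T\rangle$. Since $\langle e_u,e\rangle=\langle e,e\rangle=\theta\ge1$ for $u\in\Gamma$, we have
$$
|T|^2=\frac{sk^2+s(s-1)}{s^2}-2\theta^2+\theta^2\le\frac{k^2}{s}.
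$$

The function $\Phi=R-\rho$ has zero sum. Put $Z=\sum_v\Phi(v)\,e_v\otimes e_v$. The entrywise square of $B$ is $A+k^2I=B+\mu I$. Therefore Lemma~\ref{l:srg} gives
$$
|Z|^2=\Phi^{\mathsf T}(B+\mu I)\Phi\le(n+\mu)\|\Phi\|^2 .
$$
Finally, $\|\Phi\|^2=\sum_v\Phi(v)R(v)=\langle Z,T\rangle\le|Z|\,|T|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:almost}
We have $s\ge0.88\,n$ and $d<7k^2$.
\end{lemma}

\begin{proof}
Denote by $\|\cdot\|_0$ the norm of the restriction of a function to the complement of $\Gamma$, and put $E=\|F-k/n\|_0$. By~\eqref{e:out}, outside $\Gamma$ we have
$$
F-\frac kn=(R-\rho)+F^2-\frac\theta n .
$$
Here $\|F^2\|_0\le\|F\|_0/50\le(E+k)/50$ and $\|\theta/n\|_0\le\theta\le k$. By Lemma~\ref{l:var},
$$
\frac{49}{50}\,E\le k\sqrt{\frac{n+\mu}{s}}+\frac{k}{50}+k\le2.03\,k\sqrt{\frac ns},
$$
where we used $s\le n$ and~\eqref{e:num}. Hence $E^2\le5k^2n/s$.

On the other hand, \eqref{e:sums} gives $\|F-k/n\|^2=n\theta+\mu-k^2=n\theta-k$. The vertices of $\Gamma$ contribute at most $s\theta^2$ to this sum. Since $s\theta=s+k-1$, we obtain
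$$
E^2\ge\theta(n-s\theta)-k=\theta(d-k+1)-k .
$$
If $d\ge k$, this gives $d\le E^2+2k$, and the same inequality is trivial for $d<k$. As $2k\le k^2$, it follows that
$$
d\le 6k^2n/s .
$$
Since $s\ge50k^2$, we get $d\le0.12\,n$, that is, $s\ge0.88\,n$. Substituting this into the last displayed inequality gives $d<7k^2$.
\end{proof}

We can now finish the proof of Theorem~\ref{t:ext}. The clique $\Gamma$ is a bijection between sets $\Delta\subseteq\Omega$ and $\Delta'\subseteq\Omega'$. Their complements $D$ and $D'$ have $d$ points each.

Take two vertices $(\alpha_1,\alpha_1')$ and $(\alpha_2,\alpha_2')$ of $\Gamma$, possibly equal. For $a,b\in S$, the sets $\alpha_1a\cap\alpha_2b$ and $\alpha_1'a\cap\alpha_2'b$ have the same size, because $r(\alpha_1,\alpha_2)=r(\alpha_1',\alpha_2')$. Their intersections with $\Delta$ and $\Delta'$ correspond under $\Gamma$. Hence their intersections with $D$ and $D'$ also have the same size, say $N_{ab}$. This number is zero if $a=1$ or $b=1$. So the two vertices have exactly
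\begin{equation}\label{e:Nab}
\sum_{a,b}N_{ab}^2\ge\sum_{a,b}N_{ab}=d
\end{equation}
common neighbors in $D\times D'$. Summing over all ordered pairs of vertices of $\Gamma$, we obtain
$$
\sum_{v\in D\times D'}\nu(v)^2\ge s^2d .
$$

If both vertices equal $(\alpha,\alpha')$, then the left-hand side of~\eqref{e:Nab} is the number of pairs $(\beta,\gamma)\in D\times D$ with $\alpha\in c(\beta,\gamma)$. Summing over $\alpha\in\Delta$, we obtain
$$
\sum_{v\in D\times D'}\nu(v)\le ds+d(d-1)(k-1).
$$
Suppose that $d>0$. Then the last two inequalities, together with~\eqref{e:nu}, Lemma~\ref{l:almost}, and~\eqref{e:num}, give
$$
s^2\le\mu(s+dk)\le k^2n+7k^5<10^{-3}n^2 .
$$
This contradicts $s\ge0.88\,n$. Thus $d=0$.
\end{proof}

\section{A lower bound for the order of the automorphism group}\label{s:count}

In this section we prove the inequality from which all the main results follow.

\begin{theorem}\label{t:count}
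If $\cX_1,\ldots,\cX_m$ are pairwise nonisomorphic realizations of $\cX$, then
$$
\sum_{i=1}^m\frac{nk}{|\aut(\cX_i)|}\le6400\,\ell^2 .
$$
\end{theorem}

\begin{proof}
We count quadruples of points up to isomorphism. For points $\beta,\gamma$ and $\alpha_1,\ldots,\alpha_j$ of a realization, put
$$
P_{\alpha_1,\ldots,\alpha_j}(\beta,\gamma)=\bigcap_{i=1}^j r(\beta,\alpha_i)\,r(\alpha_i,\gamma).
$$
This subset of $S$ contains $r(\beta,\gamma)$. It depends only on the relations $r(\alpha_i,\beta)$ and $r(\alpha_i,\gamma)$, and not on the realization.

\begin{lemma}\label{l:mean}
Fix $\beta$ and $\gamma$, and choose $\alpha_1,\ldots,\alpha_j$ uniformly and independently. Then the expectation of $|P_{\alpha_1,\ldots,\alpha_j}(\beta,\gamma)|-1$ is at most $k(k^2/n)^{j-1}$.
\end{lemma}

\begin{proof}
Let $t'\in S$ be different from $r(\beta,\gamma)$, and choose $(\beta',\gamma')\in t'$ in the same realization. Suppose that $t'\in P_\alpha(\beta,\gamma)$. Then $\alpha\ne\beta,\gamma$, and there is a point $\alpha'$ with
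$$
r(\beta',\alpha')=r(\beta,\alpha)\qquad\text{and}\qquad r(\alpha',\gamma')=r(\alpha,\gamma).
$$
Thus $(\alpha,\alpha')$ is a common neighbor of the distinct nonadjacent vertices $(\beta,\beta')$ and $(\gamma,\gamma')$. By Lemma~\ref{l:srg}, this happens for at most $\mu<k^2$ points $\alpha$.

Now fix $\alpha_1$. The set $P_{\alpha_1}(\beta,\gamma)$ has at most $k$ elements. Each of them other than $r(\beta,\gamma)$ lies in the remaining $j-1$ complex products with probability at most $(k^2/n)^{j-1}$.
\end{proof}

Let $\ba=(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ be a quadruple of points of a realization. Its \emph{type} is the matrix $(r(\alpha_i,\alpha_j))_{i,j}$. The \emph{profile} of a point $\beta$ with respect to $\ba$ is the tuple $(r(\alpha_i,\beta))_{i}$. We call $\beta$ \emph{good for} $\ba$ if the following conditions hold:
\begin{enumerate}
\item[(G1)] $|P_{\alpha_1,\alpha_2}(\alpha_3,\beta)|\le20\ell$,
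\item[(G2)] $|P_{\alpha_1,\alpha_2,\alpha_3}(\alpha_4,\beta)|=1$,
\item[(G3)] $\beta$ is determined by $\alpha_1$ and $\alpha_2$,
\item[(G4)] there are at most $k^2$ points $\gamma$ with $|P_{\ba}(\beta,\gamma)|>1$.
\end{enumerate}
By (G3), distinct good points have distinct profiles. The quadruple $\ba$ is \emph{good} if at least $n/2$ points are good for it and
\begin{equation}\label{e:good}
|P_{\alpha_1,\alpha_2}(\alpha_3,\alpha_4)|\le20\ell .
\end{equation}
Two quadruples are \emph{equivalent} if some isomorphism of their realizations takes one to the other. Equivalent quadruples have the same type, and if one is good, then so is the other.

\begin{lemma}\label{l:many}
Every realization has at least $n^4/2$ good quadruples.
\end{lemma}

\begin{proof}
Choose $\alpha_1,\ldots,\alpha_4,\beta$ uniformly and independently. We use Markov's inequality, Lemma~\ref{l:mean} with $j=2,3,4$, and~\eqref{e:num}.

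The set in (G1) has expected size at most $\ell$, so (G1) fails with probability at most $1/20$. The same holds for~\eqref{e:good}. Condition (G2) fails with probability at most $k^5/n^2\le10^{-8}$. By Corollary~\ref{c:two}, allowing for the event $\alpha_1=\alpha_2$, condition (G3) fails with probability at most $(1+(k-1)(k-2))/n<10^{-4}$. The expected number of points $\gamma$ in (G4) is at most $nk(k^2/n)^3=k^7/n^2$, so (G4) fails with probability at most $k^5/n^2\le10^{-8}$.

Thus $\beta$ is not good with probability less than $1/10$. Hence the proportion of quadruples with fewer than $n/2$ good points is less than $1/5$, and the proportion of quadruples that are not good is less than $1/5+1/20$.
\end{proof}

For a type $\tau$, denote by $U_\tau$ the set of all profiles of points good for some quadruple of type $\tau$, taken over all realizations.

\begin{lemma}\label{l:few}
We have $|U_\tau|\le20\ell n$ for every $\tau$. The good quadruples of all realizations together have at most $40\ell n^3/k$ types.
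\end{lemma}

\begin{proof}
Once $t=r(\alpha_1,\alpha_2)$ is given, there are at most $n$ possibilities for the pair $(r(\alpha_1,\beta),r(\alpha_2,\beta))$, because $\sum_{a,b}c_{ab^*}^t=n$. This pair and $\tau$ determine the set in (G1), which contains $r(\alpha_3,\beta)$. So for a good point there are at most $20\ell$ possibilities for the third entry of the profile. The first three entries and $\tau$ determine the set in (G2), whose only element is the fourth entry. This proves the first statement.

To specify the type of a good quadruple, choose $r(\alpha_1,\alpha_2)$ in $|S|\le2n/k$ ways. Then choose the relations from $\alpha_1$ and $\alpha_2$ to $\alpha_3$ and to $\alpha_4$, in at most $n^2$ ways. By~\eqref{e:good}, at most $20\ell$ possibilities remain for $r(\alpha_3,\alpha_4)$.
\end{proof}

The next lemma is where isomorphisms appear.

\begin{lemma}\label{l:share}
Let $\ba$ and $\ba'$ be quadruples of the same type, possibly in different realizations. Assume that at least $50k^2$ profiles occur both for a point good for $\ba$ and for a point good for $\ba'$. Then $\ba$ and $\ba'$ are equivalent.
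\end{lemma}

\begin{proof}
Let $\fG$ be the graph of the two realizations. Denote by $\Lambda$ the set of vertices $(\beta,\beta')$ such that $\beta$ is good for $\ba$, $\beta'$ is good for $\ba'$, and their profiles coincide. Then $|\Lambda|\ge50k^2$. By (G3), distinct vertices of $\Lambda$ differ in both coordinates.

Let $(\beta,\beta')$ and $(\gamma,\gamma')$ be distinct vertices of $\Lambda$. Equality of the profiles gives
$$
P_{\ba}(\beta,\gamma)=P_{\ba'}(\beta',\gamma').
$$
If this set is a singleton, then $r(\beta,\gamma)=r(\beta',\gamma')$, and the two vertices are adjacent. By (G4), each vertex of $\Lambda$ is therefore adjacent to all but at most $k^2$ of the others. So any two vertices of $\Lambda$ have at least $48k^2-2>\mu$ common neighbors, and are adjacent by Lemma~\ref{l:srg}. (This use of $\mu$ is standard, cf.~\cite{BW}.)

Thus $\Lambda$ is a clique. By Theorem~\ref{t:ext}, it lies in a clique $\Gamma$ of size $n$, which is an isomorphism of the realizations. By the definition of $\Lambda$, the vertex $(\alpha_i,\alpha_i')$ is equal or adjacent to every vertex of $\Lambda$. Since $|\Lambda|>\mu$, inequality~\eqref{e:nu} shows that this vertex belongs to $\Gamma$. Hence $\Gamma$ takes $\ba$ to $\ba'$.
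\end{proof}

\begin{lemma}\label{l:classes}
The good quadruples of a given type $\tau$, taken over all realizations, form at most $80\ell$ equivalence classes.
\end{lemma}

\begin{proof}
Take any $N>80\ell$ good quadruples of type $\tau$. Let $\Pi_i\subseteq U_\tau$ be the set of profiles of the points good for the $i$th one. Put $\sigma=\sum_i|\Pi_i|$. Then $\sigma\ge Nn/2>2|U_\tau|$ by Lemma~\ref{l:few}. The Cauchy--Schwarz inequality gives
$$
\sum_{i\ne j}|\Pi_i\cap\Pi_j|\ge\frac{\sigma^2}{|U_\tau|}-\sigma\ge\frac{\sigma^2}{2|U_\tau|}\ge\frac{N^2n}{160\ell}.
$$
By~\eqref{e:num}, we have $n/(160\ell)>62k^2$. Hence $|\Pi_i\cap\Pi_j|>50k^2$ for some $i\ne j$, and the corresponding quadruples are equivalent by Lemma~\ref{l:share}.
\end{proof}

We now complete the proof of Theorem~\ref{t:count}. By Lemma~\ref{l:many}, the good quadruples of $\cX_i$ form at least $n^4/(2|\aut(\cX_i)|)$ equivalence classes. Quadruples from different $\cX_i$ are not equivalent. Thus Lemmas~\ref{l:few} and~\ref{l:classes} give
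$$
\sum_{i=1}^m\frac{n^4}{2|\aut(\cX_i)|}\le80\ell\cdot\frac{40\ell n^3}{k},
$$
which is the required inequality.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

Throughout this section, $G=\aut(\cX)$.

\subsection{Proof of Theorem~\ref{t:main}}
We first show that $|G|>n$. If $n\ge6k^3$, this follows from Theorem~\ref{t:cubic}. Let $n<6k^3$. Then
$$
\ell<\frac{7k^3}{n}\le7\cdot10^{-4}\sqrt k ,
$$
and so $6400\ell^2<k$. Theorem~\ref{t:count} with $m=1$ now gives $|G|>n$.

Denote by $t$ the number of orbits of $G$ on $\Omega$. By Corollary~\ref{c:two}, the stabilizers of distinct points intersect trivially. Therefore
$$
t|G|-n=\sum_{\alpha\in\Omega}(|G_\alpha|-1)\le|G|-1 .
$$
Hence $(t-1)|G|<n$, and $t=1$. So $G$ is transitive and nonregular, and only the identity fixes two points. Thus $G$ is a Frobenius group, and $\cX$ is a Cayley scheme over its kernel, which is nilpotent.\qed

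\subsection{Proof of Theorem~\ref{t:mass} and Corollary~\ref{c:prime}}
Let $h=|G_\alpha|$. The group $G_\alpha$ acts semiregularly on each set $\alpha a$ with $a\ne1$. Hence $h$ divides $k$, and $nk/|G|=k/h$ is a positive integer. The same applies to every $\cX_i$. Nonisomorphic schemes give nonisomorphic realizations, whichever algebraic isomorphisms are chosen. Thus Theorem~\ref{t:mass} follows from Theorem~\ref{t:count}.

The divisor $k/h$ of $k$ is smaller than $k$ by Theorem~\ref{t:main}, and is at most $6400\ell^2$ by Theorem~\ref{t:count}. Under either hypothesis of Corollary~\ref{c:prime} it equals~$1$. Then $G_\alpha$ is transitive on every $\alpha a$. So the basis relations are the orbits of the Frobenius group $G$ on pairs, as required.\qed

\subsection{Proof of Corollary~\ref{c:degree}}
We have seen that $h>1$ and that $h$ divides $k$. Each Sylow subgroup of the nilpotent group $V$ is invariant under the complement, which acts semiregularly on its nonidentity elements. This proves statement~(1). A nilpotent group of cube-free order is abelian. If $k$ is a power of $2$, then $h$ is even, and $V$ is abelian by Subsection~\ref{ss:frob}.

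Now let $\cX$ be primitive and $V$ abelian. For a prime $p$ dividing $n$, put $V[p]=\{x\in V:px=0\}$. Let $R$ be a basic set. Writing $[x]$ for the element $x$ regarded as an element of $\mathbb ZV$, we have
$$
\Bigl(\sum_{x\in R}[x]\Bigr)^p\equiv\sum_{x\in R}[px]\pmod p .
$$
The coefficients on the left-hand side are constant on basic sets. The right-hand side is supported in the proper subgroup $pV$, which contains no nonzero basic set by primitivity. Hence the coefficient of every nonzero element on the right-hand side is divisible by $p$. In other words,
\begin{equation}\label{e:coset}
|R\cap(x+V[p])|\equiv0\pmod p\qquad\text{for all } x\notin V[p].
\end{equation}

It follows that for every $x\notin V[p]$ there is a nonzero $u\in V[p]$ such that $x$ and $x-u$ lie in the same basic set, that is, $x\in c(0,u)$. Therefore
$$
n-|V[p]|\le(k-1)(|V[p]|-1),
$$
and $|V[p]|\ge n/k$. If $n$ had two distinct prime divisors $p$ and $q$, we would obtain $n\ge|V[p]|\,|V[q]|\ge n^2/k^2$, contrary to~\eqref{e:num}. So $V$ is a $p$-group.

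Suppose that the exponent of $V$ is $p^j$ with $j\ge2$. The number $k$ divides $n-1$, and so is coprime to $p$. Hence by~\eqref{e:coset}, every basic set meets $V[p]$. Multiplication by $1+p^{j-1}$ permutes the basic sets by Schur's multiplier theorem. It fixes $V[p]$ pointwise, and therefore fixes each basic set. Thus it is a nonidentity automorphism of $\cX$ with at least two fixed points, contrary to Corollary~\ref{c:two}. So $V$ is elementary abelian.\qed

\section{Concluding remarks and open problems}\label{s:final}

\subsection{The exponent}
The large Hollmann schemes show that the exponent $5/2$ in Theorem~\ref{t:main} cannot be replaced by a number smaller than $2$. We do not know whether the theorem holds for $n\ge Ck^2$ with some constant $C$. For $n\le k^3$, our counting argument gives partial isomorphisms on about $n/\ell\approx n^2/k^3$ points, whereas Theorem~\ref{t:ext} needs about $k^2$ points. The two quantities meet when $n$ has order $k^{5/2}$. No attempt was made to optimize the numerical constants.

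\subsection{Schurity and separability}
It remains open whether every scheme in Theorem~\ref{t:main} is a separable Frobenius scheme. Equivalently, one asks whether the sum in Theorem~\ref{t:count}, taken over all isomorphism classes of realizations, equals~$1$. By our results, this is a question about Cayley schemes over nilpotent groups in which every nonidentity basic set is a union of at most $6400\ell^2$ orbits of a fixed-point-free automorphism group.

The following observation is only heuristic, but it suggests that counting alone will not settle the question below the exponent $8/3$. The orbits of $\SL(2,q)$ on the $2\times4$ matrices of rank $2$ are labeled by their Pl\"ucker vectors, and the Hodge star permutes these labels. The pairs of matrices with corresponding labels make up almost all of the connection set of the half-spin graph mentioned in the Introduction. Here $n=q^8$ and $k\sim q^3$. This is not a counterexample, because the matrices of rank $1$ prevent the scheme from being pseudocyclic.

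\subsection{Arbitrary schemes}
Let $k$ be the maximal valency of a scheme, and let $c$ be the maximum of $|c(\alpha,\beta)|$ over $\alpha\ne\beta$. By \cite[Theorem~5.1]{P}, the scheme is separable if $n>3ck(k-1)$. It would be interesting to know whether an analog of Theorem~\ref{t:count} holds for $n\ge Cck^{3/2}$. The main obstacle is Theorem~\ref{t:ext}, whose proof uses the exact identity~\eqref{e:B}.

\end{document}
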